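\documentclass{amsart}
\usepackage{amssymb}

\def\P{{\mathbb P}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\O{{\mathcal O}}
\def\Aut{\mathrm{Aut}}
\def\Bir{\mathrm{Bir}}
\def\Pic{\mathrm{Pic}}
\def\NS{\mathrm{NS}}
\def\PGL{\mathrm{PGL}}
\def\vol{\mathrm{vol}}
\def\cov{\mathrm{covol}}
\def\dist{\mathrm{dist}}
\def\ff{{\mathfrak f}}
\def\fa{{\mathfrak a}}
\def\fn{{\mathfrak n}}
\def\fu{{\mathfrak u}}
\def\LL{{\mathcal L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{sect}[thm]{}

\begin{document}

\title[Jordan constants]{Jordan constants and degrees of projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the Jordan constant of the automorphism group of an irreducible complex projective variety in terms of its degree $d$ and a few other numerical invariants. When the latter are fixed, the bound is quadratic in $d$, and the exponent $2$ is optimal in every dimension $n\ge 2$. For surfaces birational to an elliptic ruled surface we obtain the bound $\max(360,6d^2)$, which is attained for infinitely many $d$.
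\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\P^N$ be an irreducible complex projective variety of dimension $n\ge1$, with arbitrary singularities. We denote by $d$ its degree and by $g$ the geometric genus of its general linear curve section. The group of biregular automorphisms of $X$ is $\Aut(X)$, and $\Aut(X,\O(1))$ is the stabilizer of the isomorphism class of $\O_X(1)$.

Fix a projective resolution $Y\to X$ to which all automorphisms of $X$ lift, for instance a functorial one. Let $H$ be the pullback of $\O_X(1)$ to $Y$. Let $b$ be the first Betti number of $Y$, let $\rho$ be the rank of the N\'eron--Severi group $\NS(Y)$, and let $\tau$ be the order of its torsion subgroup. Let $a:Y\to A$ be the Albanese map. Choose a translation invariant K\"ahler form $\eta$ on $A$ for which every nonzero period has length at least $1$, and put
$$\alpha=H^{n-1}\cdot a^*\eta .$$
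Thus $\alpha$ is the $\eta$-area of a curve section, and $\alpha=0$ if $b=0$.

\begin{defn}[cf. \cite{Popov}]
The {\sl Jordan constant} $J(B)$ of a group $B$ is the least $J\le\infty$ such that each finite subgroup of $B$ has a normal commutative subgroup of index at most $J$. One says that $B$ is {\sl Jordan} if $J(B)<\infty$.
\end{defn}

Let $E$ be an elliptic curve. Zarhin showed that $\Bir(E\times\P^1)$ is not Jordan \cite{ZarTheta}, but that $\Aut(S)$ is Jordan for every normal projective surface $S$ birational to $E\times\P^1$ \cite[Th. 1.3]{Zar}. The second result was extended to all surfaces by Bandman and Zarhin \cite{BZ} and to all projective varieties by Meng and Zhang \cite{MZ}. It also holds for compact K\"ahler spaces \cite{Kim} and in Fujiki's class $\mathcal C$ \cite{MPZ}. Meng and Zhang bound $J(\Aut^0(X))$ in terms of $n$. For the whole group, however, their constant involves the number of components of the stabilizer of an ample class, which is not estimated; see \cite[Sect. 4]{LMZ}. For varieties of general type the order of the group is bounded linearly in the canonical volume \cite{HMX}.

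The main result of this paper makes the theorems of Zarhin and Meng--Zhang quantitative, with the optimal exponent.

\begin{thm}\label{main}
There is a constant $c_n$, depending only on $n$, such that the following inequalities hold for every $X$ as above.
\begin{itemize}
\item[(i)] $\displaystyle J(\Aut(X,\O(1)))\le c_n\,d^2\Big(1+\frac gd\Big)^{2n}$.
\item[(ii)] $\displaystyle J(\Aut(X))\le c_n\,3^{b^2+\rho^2}\tau^2\cdot d^2\Big(1+\frac{g+\alpha}{d}\Big)^{2n}$.
\end{itemize}
For each $n\ge2$ there are smooth $X$ of arbitrarily large degree with $g=\tau=1$, $b=\rho=2$, $\alpha<1$ and $J(\Aut(X,\O(1)))\ge 6d^2/(n+1)^2$.
\end{thm}

Note that $N$ does not appear in the bounds. For $X=\P^n$ part (i) is the classical theorem of Jordan. For the surfaces considered in \cite{Zar} only the degree matters, and we find the best constant.

\begin{thm}\label{surface}
Let $E$ be an elliptic curve over an algebraically closed field $k$ of characteristic zero. If $S\subset\P^N_k$ is an irreducible surface of degree $d$ that is birational to $E\times\P^1$, then
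$$J(\Aut(S))\le\max(360,\,6d^2).$$
Equality holds when $j(E)=0$ and $S$ is the cone over the elliptic normal curve $E$ of prime degree $d\ge 11$ with $d\equiv2 \pmod 3$.
\end{thm}

For smooth varieties Theorem \ref{main}(i) can be expressed through a single volume.

\begin{cor}\label{ample}
Let $L$ be an ample line bundle on a smooth complex projective $n$-fold $X$, and let $V=(K_X+(n+2)L)^n$. Then the stabilizer of the isomorphism class of $L$ in $\Aut(X)$ has Jordan constant at most $c_n'V^2$, where $c'_n$ depends only on $n$.
\end{cor}

\begin{proof}
Let $m=2+\binom{3n+1}{n}$. The bundle $H=2K_X+mL$ is very ample \cite{Dem}, and it is preserved by every automorphism that preserves $L$. By the cone theorem $K_X+(n+1)L$ is nef. Hence $m(K_X+(n+2)L)-H$ and $H-K_X$ are nef. This gives $d\le m^nV$ and $2g-2\le nd$, and Theorem \ref{main}(i) applies.
\end{proof}

\begin{rem}
The closest earlier estimate is due to Mundet i Riera \cite{Mun}. He bounds the index of a commutative, not necessarily normal, subgroup in a finite group of symplectomorphisms of $T^2\times S^2$. His bound is linear in the ratio of the areas of the factors. Our treatment of $\P^1$-bundles in Section \ref{theta} is parallel to his. Our extremal groups are extensions of the finite theta groups of \cite{ZarTheta}.
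\end{rem}

\begin{rem}
We do not know whether $J(\Aut(X))\le c_nd^2$ for all $X$, i.e., whether the other invariants can be removed from Theorem \ref{main} as they are in Theorem \ref{surface}. The constant $c_n$ is not made explicit, because we use the structure theorem for approximate groups \cite{BGT}.
\end{rem}

Sections \ref{degenerate} and \ref{theta} contain the proof of Theorem \ref{surface} and the examples. In Section \ref{branches} we construct an invariant metric of controlled volume that has bounded geometry on one ball. In Section \ref{final} we deduce Theorem \ref{main}. The group-theoretic statement needed there is proved in Section \ref{group}.

The notation $x\ll y$ means $x\le Cy$, and $x\asymp y$ means $x\ll y\ll x$. The constant $C$ depends only on $n$ unless we say otherwise. Two subgroups {\sl commute} if they centralize each other.

\section{Degenerate fibers}\label{degenerate}

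Let $S$ be as in Theorem \ref{surface}. In this section and the next, $Y$ is the minimal resolution of the normalization of $S$. Then $\Aut(S)\subset\Aut(Y)$, the divisor $H$ is nef, $H^2=d$, and $H$ has positive degree on every $(-1)$-curve. The Albanese map $\pi:Y\to E$ is $\Aut(Y)$-equivariant and its generic fiber is $\P^1_{k(E)}$. Let $F$ be the class of a fiber and $u=H\cdot F\ge1$.

\begin{lem}\label{fibers}
The number $s$ of degenerate fibers of $\pi$ is at most $d^2$.
\end{lem}

\begin{proof}
Assume that $s>0$. Since $K_Y\cdot F=-2$, a degenerate fiber contains either two $(-1)$-curves or a $(-1)$-curve of multiplicity at least $2$. So it contains a $(-1)$-curve whose $H$-degree lies between $1$ and $u/2$. In particular $u\ge2$.

Contract $Y$ to a $\P^1$-bundle, starting in each degenerate fiber with such a curve. The successive images of $H$ are nef, so each contracted curve has degree $m\in[0,u]$. Its contraction lowers the number $K\cdot H+H^2/u$ by $m(1-m/u)\ge0$. For the first contraction in each fiber the drop is at least $1-1/u$. On a $\P^1$-bundle over $E$ this number is zero, because $K^2=0$ and $H+\frac u2K$ is numerically a multiple of $F$. Therefore $s(1-1/u)\le K_Y\cdot H+d/u$. Since $K_Y\cdot H=2g-2-d$, we get
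$$s\le \frac{u}{u-1}(2g-2)-d. \eqno{(1)}$$

Let $C\subset Y$ be the preimage of a general hyperplane section. It is a smooth curve of genus $g\ge 1$, birational to a plane curve of degree at most $d$. So $d\ge3$ and $2g-2\le d(d-3)$. If $2u\ge d+1$, then (1) gives
$$s\le \frac{d+1}{d-1}\,d(d-3)\le d^2.$$

Suppose that $2u\le d+1$. A general ratio of linear forms defines a map $C\to\P^1$ of degree $d$ that separates the $u$ points of a general fiber of $C\to E$. So $C$ maps birationally onto a curve $C'\subset E\times\P^1$ with $C'^2=2ud$ and $K\cdot C'=-2d$. Hence $2g-2\le2(u-1)d$, and (1) gives $s\le(2u-1)d\le d^2$.
\end{proof}

\section{Ruled surfaces and theta groups}\label{theta}

\begin{sect}\label{setting}
Let $G\subset\Aut(Y)$ be a finite subgroup. Let $G_0$ be the kernel of its action on $E$, and let $G_1$ be the subgroup that acts on $E$ by translations. Both are normal in $G$, and $[G:G_1]\le6$. The group $T=G_1/G_0$ is commutative and is generated by two elements.

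The group $G_0\subset\PGL(2,k(E))$ is cyclic, dihedral, or one of $A_4,S_4,A_5$. A nontrivial element of $G_0$ has two fixed points on a general fiber. Its multipliers there are roots of unity $\zeta^{\pm1}$ that do not depend on the fiber. So the pair $\{\zeta,\zeta^{-1}\}$ is preserved under conjugation by $G$.

We will use the following observation. Let $B$ be a central extension of a subgroup of $T$ in which all commutators have order at most $2$. Then squares are central in $B$, so the center of $B$ has index at most $4$.
\end{sect}

\begin{lem}\label{noncyclic}
If $G_0$ is not cyclic, or has order at most $2$, then $G$ has a normal commutative subgroup of index at most $360$.
\end{lem}

\begin{proof}
It suffices to find a commutative subgroup of index at most $60$ in $G_1$ that is normal in $G$.

Let $G_0$ be $A_4$, $S_4$ or $A_5$. Its centralizer in $G_1$ embeds in $T$, hence is commutative. In the first two cases it has index at most $|\Aut(G_0)|=24$. In the third case the multipliers distinguish the two conjugacy classes of elements of order $5$. So $G$ acts on $A_5$ by inner automorphisms and the index is $60$.

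If $G_0$ is a subgroup of $(\Z/2)^2$, its centralizer $B$ in $G_1$ has index at most $6$. By Sect. \ref{setting}, the center of $B$ has index at most $24$ in $G_1$.

Finally, let $G_0$ be dihedral of order at least $6$, and let $Z$ be its cyclic subgroup of index $2$. The multipliers show that $G$ acts on $Z$ by $\pm1$. So the centralizer $B$ of $Z$ in $G_1$ has index $2$, and $B/Z\cong T$. An element of $G_0\setminus Z$ acts trivially on $B/Z$, and therefore fixes the commutators of $B$. It also inverts them, since they lie in $Z$. Thus they have order at most $2$, and the center of $B$ has index at most $8$ in $G_1$.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{surface}]
By Lemma \ref{noncyclic} we may assume that $G_0$ is cyclic of order at least $3$. It is a normal commutative subgroup of index at most $6|T|$. The group $T$ permutes the degenerate fibers freely. If there is such a fiber, then $|T|\le d^2$ by Lemma \ref{fibers}, and we are done.

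So let $Y$ be a $\P^1$-bundle. The group $G_0$ has two fixed points on each fiber, and acts on the tangent lines at them by distinct faithful characters $\chi^{\pm1}$. Hence its fixed locus consists of two disjoint sections $\sigma_+,\sigma_-$. As $(\sigma_+-\sigma_-)^2=0$, we may assume that $\sigma_+^2=-\sigma_-^2=e\ge0$.

Let $B\subset G_1$ be the subgroup that preserves each of the two sections. It is normal in $G$ and has index at most $2$ in $G_1$, and $B=G_1$ if $e>0$. It acts faithfully on the normal bundle of $\sigma_+$, so it embeds in the theta group of a line bundle of degree $e$ on $E$. This theta group is commutative if $e=0$, and its image in $E$ has order $e^2$ if $e>0$ \cite[Sect. 23]{Mum}. In the first case $B$ is the required subgroup. In the second case $|T|\le e^2$. Write $H\equiv u\sigma_-+vF$. Then $v-ue=H\cdot\sigma_-\ge0$, so $d=u(2v-ue)\ge e$ and $|T|\le d^2$.
\end{proof}

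\begin{sect}\label{examples}
We now construct the examples. Let $j(E)=0$, so that the group $\mu_6$ of sixth roots of unity acts on $E$ fixing a point $o$. Let $p\equiv2\pmod3$ be an odd prime and $L=\O_E(p\,o)$. Raising to the $p$th power is a homomorphism from the theta group of $L$ to $k^*$. Its kernel $\mathcal H$ is a noncommutative central extension of $E[p]$ by $\mu_p$. The group $\mu_6$ acts on $L$ and normalizes $\mathcal H$. Put $G_p=\mathcal H\rtimes\mu_6$.

Since $x^2+x+1$ is irreducible modulo $p$, the $\mu_6$-module $E[p]$ is simple. It is also faithful. So every nontrivial normal subgroup of $G_p/\mu_p=E[p]\rtimes\mu_6$ contains $E[p]$. If $B$ is a normal commutative subgroup of $G_p$, then so is $B\mu_p$, which therefore does not contain $\mathcal H$. Hence $B\subset\mu_p$ and
$$J(G_p)=6p^2 .$$

The group $G_p$ acts faithfully on $\P(H^0(E,L)\oplus k)$ and preserves the cone over $E$, which has degree $p$. This completes the proof of Theorem \ref{surface}.

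For $n\ge2$ and $k=\C$, the group $G_p$ acts faithfully on the scroll
$$X=\P(L^{\oplus(n-1)}\oplus L^{\otimes 2})$$
and preserves its very ample tautological bundle. Here $d=(n+1)p$, $g=\tau=1$ and $b=\rho=2$. A curve section maps isomorphically onto $A=E$, so we may take $\alpha=\sqrt3/2$. This proves the last assertion of Theorem \ref{main}.
\end{sect}

\section{Inverse branches}\label{branches}

\begin{defn}
A {\sl $\Lambda$-ball} in an $m$-dimensional Riemannian manifold is an open subset, identified with the unit ball of $\R^m$, on which the matrix of the metric has $C^4$-norm at most $\Lambda$ and eigenvalues at least $1/\Lambda$.
\end{defn}

We will obtain such a ball as an inverse branch of a random projection. Inverse branches on discs are constructed as in Briend--Duval \cite{BD}, and we pass from discs to balls as in Dinh--Sibony \cite{DS}. The next two lemmas are known; the second is due to Sibony and Wong \cite{SW}. We include proofs because the constants must not depend on the dimension of the target. Fubini--Study forms are normalized so that lines have area $1$.

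\begin{lem}\label{disc}
There are absolute constants $A_0,C>0$ with the following property. If a holomorphic map $h$ from the unit disc to $\P^N$ or to $\C^N$ has area $A_h\le A_0$, counted with multiplicity, then $h(\{|z|<1/2\})$ has diameter at most $C\sqrt{A_h}$.
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality, the image of some circle $|z|=r\in(1/2,1)$ has length $\ll\sqrt{A_h}$. Suppose that $|z_0|<r$ and that $h(z_0)$ is at distance $\delta>0$ from this image. Then the restriction of $h$ to $|z|<r$ is proper over the ball of radius $\delta$ around $h(z_0)$. Lelong's inequality gives $A_h\gg\min(\delta,1)^2$, with an absolute constant. So $\delta\ll\sqrt{A_h}$.
\end{proof}

\begin{lem}\label{SWlem}
Let $\Phi:(\C^n,0)\to(\C^N,0)$ be a holomorphic germ. Suppose that for a set of lines through $0$ of normalized measure at least $1/2$, the restriction of $\Phi$ extends to the disc of radius $R$ and has norm at most $B$ there. Then $\Phi$ extends to the ball of radius $cR$ and has norm at most $B$ there, where $c>0$ depends only on $n$.
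\end{lem}

\begin{proof}
Let $\Sigma$ be the set of unit vectors on the given lines. Let $P$ be a homogeneous polynomial of degree $j\ge1$, and suppose that the maximum of $|P|$ on the unit sphere is $|P(v_0)|=1$. The function $\psi=j^{-1}\log|P|$ is subharmonic and nonpositive on the unit ball, and $\psi(v_0/2)=-\log2$. By the Poisson inequality, its mean over the sphere is at least $-C$, where $C$ depends only on $n$. Therefore $\sup_\Sigma\psi\ge-2C$.

The homogeneous parts $\Phi_j$ of $\Phi$ satisfy $|\Phi_j|\le BR^{-j}$ on $\Sigma$ by Cauchy's inequalities. Applying the above to the scalar products of $\Phi_j$ with unit vectors, we get $|\Phi_j|\le B(e^{2C}/R)^j$ on the whole sphere. Take $c=e^{-2C}/2$.
\end{proof}

\begin{prop}\label{ball}
Let $G\subset\Aut(X)$ be a finite subgroup, and put $P_\gamma=\gamma^*H\otimes H^{-1}$ for $\gamma\in G$. Assume one of the following.
\begin{itemize}
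\item[(A)] All $P_\gamma$ are trivial. In this case replace $\eta$ and $\alpha$ by $0$.
\item[(B)] $G$ acts trivially on $H^1(Y,\Z)$, and all $P_\gamma$ lie in $\Pic^0(Y)$.
\end{itemize}
Then $G$ acts faithfully by isometries on a connected Riemannian $2n$-manifold $M$, not necessarily complete, such that
$$\vol(M)\ll d\Big(1+\frac{g+\alpha}{d}\Big)^n$$
and $M$ contains a $\Lambda$-ball, where $\Lambda$ depends only on $n$.
\end{prop}

\begin{proof}
{\sl Step 1. The manifold.} In case (B) the map $\gamma\mapsto P_\gamma$ is a homomorphism onto a finite subgroup $\Pi$ of $\Pic^0(Y)=\Pic^0(A)$. Let $\tilde A\to A$ be the isogeny whose dual has kernel $\Pi$. Let $\Delta$ be its kernel and $\tilde Y=Y\times_A\tilde A$. This is a connected \'etale $\Delta$-cover of $Y$, with a $\Delta$-equivariant map $\tilde a:\tilde Y\to\tilde A$. Since $G$ acts trivially on $H_1(A,\Z)$, its elements lift to $\tilde Y$. The lifts form a finite group $\tilde G$ with $\tilde G/\Delta=G$. In case (A) we use the same notation with $\Delta$ trivial.

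The pullback $\tilde H$ of $H$ is $\tilde G$-invariant. Its complete linear system defines a $\tilde G$-equivariant morphism $f:\tilde Y\to\P^{\tilde N}$. This morphism is birational onto its image. Indeed, ratios of sections of $H$ generate $\C(Y)$. If $s$ is a nonzero section of $H$, the ratios $\gamma^*s/s$ become rational functions on $\tilde Y$, and every character of $\Delta$ is the character of one of them. So they generate $\C(\tilde Y)$ over $\C(Y)$.

Choose a $\tilde G$-invariant Fubini--Study form $\omega$ on $\P^{\tilde N}$; we use the same letter for its pullbacks. Let $\tilde M$ be the set of smooth points of the normalization of $f(\tilde Y)$ at which the map to $\P^{\tilde N}$ is an immersion. It is a connected K\"ahler manifold on which $\tilde G$ acts by isometries. By Weil's extension theorem, $\tilde a$ defines a regular map $\tilde M\to\tilde A$. Therefore $\Delta$ acts freely on $\tilde M$. The group $G$ acts faithfully on $M=\tilde M/\Delta$, and $\int_M\omega^n=d$.

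Let $\varepsilon>0$ be a small constant depending only on $n$, and define $t>0$ by
$$t^2=\varepsilon^2\,\frac{d}{d+g+\alpha}.$$
We give $M$ the metric $t^{-2}\omega$. Its volume is as required, and it remains to find the ball.

{\sl Step 2. A random projection.} Take $n+1$ linear forms on $\C^{\tilde N+1}$ whose coefficients in a unitary basis are independent standard complex Gaussians. Almost surely they define a generically finite morphism $\pi:\tilde Y\to\P^n$ of degree $|\Delta|d$. Choose uniformly at random a point $y\in\P^n$, a line $\ell$ through $y$, and a point $x\in\pi^{-1}(y)$. Almost surely $\pi$ is \'etale over $y$, and $C=\pi^{-1}(\ell)$ is a smooth curve that is finite over $\ell$. We have
$$\int_C\omega=|\Delta|d,\qquad\int_C\tilde a^*\eta=|\Delta|\alpha .$$
By the adjunction and Riemann--Hurwitz formulas, the ramification divisor of $C\to\ell$ has degree $|\Delta|(2g-2+2d)$.

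Let $z\in\C^n$ be unitary affine coordinates centered at $y$, and let $D$ be the disc $\ell\cap\{|z|<t\}$. For fixed $\pi$ and $\ell$, a given point of $\ell$ belongs to $D$ with probability at most $t^2$. Let $D_x$ be the component of $\pi^{-1}(D)$ that contains $x$. Call $\ell$ {\sl good} for $(\pi,x)$ if $D_x\to D$ is an isomorphism and
$$\int_{D_x}\omega\le100t^2,\qquad\int_{D_x}\tilde a^*\eta\le100\varepsilon^2 .$$

A component of degree $m\ge2$ over $D$ carries ramification of degree at least $m-1\ge m/2$. So $D_x\to D$ fails to be an isomorphism with probability at most
$$2t^2\,\frac{2g-2+2d}{d}\le4\varepsilon^2.$$
Each component of degree one contains exactly one point of $\pi^{-1}(y)$. Hence, restricted to the event that $D_x$ has degree one, the two integrals above have expectations at most $t^2$ and $t^2\alpha/d\le\varepsilon^2$. By Markov's inequality, $\ell$ fails to be good with probability at most $4\varepsilon^2+2/100\le1/10$. Consequently, with probability at least $4/5$ the pair $(\pi,x)$ has the property that at least half of the lines through $y$ are good.

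Next we bound the norm of $d\pi_x$, taken with respect to $\omega$ and the Fubini--Study form $\omega_0$ of $\P^n$. For fixed $\pi$ the law of $x$ is $\pi^*\omega_0^n/(|\Delta|d)$. Write $\pi^*\omega_0^n=\mathrm{Jac}\cdot\omega^n$. Near a point where $f$ is an immersion, suitable unitary coordinates give $f=(1:w_1:\dots:w_n:O(|w|^2))$. So the joint law of $\mathrm{Jac}$ and $\|d\pi\|$ at such a point depends only on $n$. By Fubini's theorem, $\mathbb E[\mathrm{Jac}]=1$ and
$$\mathrm{Prob}(\|d\pi_x\|>K)=\mathbb E\big[\mathrm{Jac}\cdot 1_{\|d\pi\|>K}\big].$$
The right side is less than $1/2$ for some $K$ depending only on $n$. We can therefore fix $(\pi,x)$ such that $\|d\pi_x\|\le K$ and at least half of the lines through $y$ are good.

{\sl Step 3. The ball.} Let $\sigma$ be the germ of $\pi^{-1}$ that sends $y$ to $x$. In unitary coordinates centered at $f(x)$ write
$$f\circ\sigma=(1:\Phi),\qquad \tilde a\circ\sigma=\tilde a(x)+Q .$$
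Here $Q$ takes values in the universal cover of $A$, and $\Phi(0)=0$, $Q(0)=0$. Apply Lemma \ref{disc} on the good lines, and then Lemma \ref{SWlem}. If $\varepsilon$ is small, we find that $\Phi$ and, in case (B), $Q$ extend to the ball $|z|<ct/2$, with
$$|\Phi|\ll t,\qquad |Q|<1/2 .$$

Put $\Psi(z)=\Phi(tz)/t$. Then $|\Psi|\ll1$ for $|z|<c/2$. Since $\|d\pi_x\|\le K$, we have $|d\Psi_0(v)|\gg|v|$ for all $v$. Cauchy's inequalities hold for vector-valued maps with constants independent of $\tilde N$. So there is a ball $U$ around $0$, of radius $\gg1$, on which $\Psi$ is an embedding, $|d\Psi(v)|\gg|v|$, and the derivatives of $\Psi$ of order at most $6$ are $\ll1$.

By the identity theorem, $z\mapsto(1:t\Psi(z))$ maps $U$ into $f(\tilde Y)$. The image is a smooth local branch of $f(\tilde Y)$, so this map lifts to an open embedding $\iota:U\to\tilde M$. In case (B) we have $\tilde a\iota(z)=\tilde a(x)+Q(tz)$ on $U$. Suppose that $\iota(z)$ and $\iota(z')$ differ by $\delta\in\Delta$. Then $Q(tz)-Q(tz')$ is a period of $A$ that represents $\delta$. It has length less than $1$, so it is zero. Thus $\delta=0$ and $z=z'$.

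In both cases $U$ therefore embeds in $M$. The K\"ahler form induced on $U$ is
$$\frac{i}{2\pi}\,\partial\bar\partial\,\big(t^{-2}\log(1+t^2|\Psi|^2)\big).$$
After a dilation of the coordinates, the bounds on $\Psi$ show that $U$ is a $\Lambda$-ball with $\Lambda\ll1$.
\end{proof}

\section{Proof of main result}\label{final}

The commutator estimate in the next proof is the classical one behind the Margulis lemma. What we need in addition is the sharp count supplied by Theorem \ref{pair}.

\begin{prop}\label{riem}
Let $M$ be a connected Riemannian $m$-manifold of finite volume that contains a $\Lambda$-ball. Every finite group $G$ of isometries of $M$ has commuting subgroups $G',G''$ such that
$$[G:G']\,[G:G'']\le C(m,\Lambda)\,\vol(M)^2 .$$
\end{prop}

\begin{proof}
In this proof the constants depend on $m$ and $\Lambda$. Let $\mathcal F$ be the bundle of orthonormal frames of $M$. The Levi-Civita connection gives a parallelism of $\mathcal F$, and hence a metric on $\mathcal F$ with $\vol(\mathcal F)\ll\vol(M)$. The group $G$ acts freely on $\mathcal F$ and preserves the parallelism. For $v\in\R^{\dim\mathcal F}$ let $\phi_v$ be the time one flow of the corresponding constant vector field. It commutes with $G$ wherever it is defined.

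Let $p$ be a frame at the center of the $\Lambda$-ball. Near $p$ the parallelism is uniformly nondegenerate and has bounded $C^2$-norm. So for $v,w$ in a ball of radius $\gg1$ we have
$$\dist(p,\phi_vp)\asymp|v|,\qquad \dist(\phi_v\phi_wp,\phi_w\phi_vp)\ll|v||w|,\eqno{(2)}$$
and the points $\phi_vp$ fill a metric ball of radius $\gg1$ around $p$. For a sufficiently small constant $\varepsilon>0$ put
$$\|\gamma\|=\varepsilon^{-1}\dist(p,\gamma p),\qquad S=\{\gamma\in G:\|\gamma\|\le1\}.$$
We check conditions (a)--(c) of Theorem \ref{pair}, with $K\ll1$.

Let $\|\gamma\|,\|\gamma'\|\le4$, and write $\gamma p=\phi_vp$, $\gamma'p=\phi_wp$. Then $\gamma\gamma'p=\phi_w\phi_vp$ and $\gamma'\gamma p=\phi_v\phi_wp$. By (2), $\|[\gamma,\gamma']\|\ll\varepsilon\|\gamma\|\|\gamma'\|$, which gives (a).

Suppose that $\|\gamma^j\|\le4$ for $1\le j\le N$. By induction on $j$, the vector $jv$ stays in the range of (2), $\gamma^jp=\phi_{jv}p$, and $|jv|\ll\varepsilon$. Hence $\|\gamma\|\ll1/N$, which is (b).

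A maximal $\varepsilon$-separated subset of $S^2p$ lies in the ball of radius $2\varepsilon$ around $p$, so it has $\ll1$ elements. This gives (c).

The open balls of radius $\varepsilon/2$ around the points $\gamma p$ have volume $\gg1$, and no frame lies in more than $|S|$ of them. So $|G|\ll|S|\vol(M)$. Theorem \ref{pair} gives commuting subgroups with $|G'||G''|\gg|S|^2\gg|G|^2/\vol(M)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By a theorem of Chermak and Delgado \cite{CD} (see also \cite[Sect. 1G]{Is}), a finite group $G$ has a characteristic commutative subgroup $B$ that maximizes $|B|\,|C_G(B)|$ among all subgroups. So, whenever $G'$ and $G''$ commute,
$$[G:B]\le[G:G']\,[G:G''].\eqno{(3)}$$
Part (i) follows from (3), Proposition \ref{ball}(A) and Proposition \ref{riem}.

Now let $G\subset\Aut(X)$ be any finite subgroup. Let $G_0$ be the kernel of its action on $H^1(Y,\Z)$ and on $\NS(Y)$ modulo torsion. By Minkowski's lemma, $[G:G_0]\le3^{b^2+\rho^2}$. The stabilizer $G_1\subset G_0$ of the class of $H$ in $\NS(Y)$ has index at most $\tau$ and satisfies (B). By Propositions \ref{ball} and \ref{riem}, it contains commuting subgroups $G',G''$ with
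$$[G_0:G']\,[G_0:G'']\ll\tau^2d^2\Big(1+\frac{g+\alpha}d\Big)^{2n}.$$
Apply (3) to $G_0$. The resulting commutative subgroup is characteristic in $G_0$, hence normal in $G$. This proves (ii). The examples were given in Sect. \ref{examples}.
\end{proof}

\section{Group theory}\label{group}

A {\sl norm} on a group is a nonnegative function that vanishes only at $1$ and satisfies $\|\gamma^{-1}\|=\|\gamma\|$ and $\|\gamma\gamma'\|\le\|\gamma\|+\|\gamma'\|$. We put $[\gamma,\gamma']=\gamma^{-1}\gamma'^{-1}\gamma\gamma'$.

\begin{thm}\label{pair}
Let $G$ be a finite group with a norm, let $S=\{\gamma:\|\gamma\|\le1\}$, and let $K\ge1$. Assume the following.
\begin{itemize}
\item[(a)] If $\|\gamma\|,\|\gamma'\|\le4$, then $\|[\gamma,\gamma']\|\le\|\gamma\|\,\|\gamma'\|/4$.
\item[(b)] If $\|\gamma^j\|\le4$ for $j=1,\dots,N$, then $\|\gamma\|\le K/N$.
\item[(c)] $S^2$ is covered by $K$ left translates of $S$.
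\end{itemize}
Then $G$ has commuting subgroups $G',G''$ with $|G'|\,|G''|\ge c(K)\,|S|^2$, where $c(K)>0$.
\end{thm}

We first prove an analogue for lattices. Subspaces and quotients of a Euclidean space carry the induced norms, and the zero lattice has covolume $1$.

\begin{lem}\label{lattice}
Let $\fn$ be a real Lie algebra with a Euclidean norm such that $|[x,y]|\le C|x||y|$. Let $\LL_0\subset\LL$ be lattices of full rank in $\fn$ with $\kappa[\LL,\LL_0]\subset\LL_0$ for a positive integer $\kappa$. Suppose that all nonzero vectors of $\LL_0$ have length at least $\delta$. Then there are $\LL$-rational subalgebras $\fu,\fu'$ with $[\fu,\fu']=0$ and
$$[\LL\cap\fu:\LL_0\cap\fu]\,[\LL\cap\fu':\LL_0\cap\fu']\gg\cov(\LL)^{-2},$$
where the constant depends only on $\dim\fn$, $C$, $\kappa$ and $\delta$.
\end{lem}

\begin{proof}
Choose rational subspaces $\fu,\fu'$ with $[\fu,\fu']=0$ and $\dim\fu+\dim\fu'$ maximal. The bracket is rational, so centralizers of rational subspaces are rational. Hence $\fu$ and $\fu'$ are the centralizers of each other, and in particular they are subalgebras.

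Let $w=\dim(\fn/\fu)$, and let $y_1,\dots,y_e$ realize the successive minima of $\LL_0\cap\fu'$, in increasing order. By maximality, for $0\le j\le e$ the centralizer of $y_1,\dots,y_{e-j}$ has dimension at most $\dim\fu+j$. So its codimension is at least $w-j$. Taking $j=e$ gives $w\le e$.

By Mahler's transference theorem, the dual lattice of $\LL_0$ contains a basis $\{\xi_k\}$ of $\fn^*$ with $|\xi_k|\ll1$. The linear forms
$$x\mapsto\kappa\,\xi_k([x,y_l])$$
are integral on $\LL$, vanish on $\fu$, and have norm $\ll|y_l|$. Those with $l\le e-j$ span a space of dimension at least $w-j$. So we can successively select independent forms $\lambda_1,\dots,\lambda_w$ among them with $|\lambda_i|\ll|y_{e-w+i}|$.

These forms lie in the dual of the image of $\LL$ in $\fn/\fu$. That dual lattice has covolume $\cov(\LL\cap\fu)/\cov(\LL)$. Using Hadamard's inequality, the bound $|y_l|\ge\delta$ and Minkowski's second theorem, we obtain
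$$\frac{\cov(\LL\cap\fu)}{\cov(\LL)}\ll\prod_{l>e-w}|y_l|\ll\prod_{l=1}^e|y_l|\ll\cov(\LL_0\cap\fu').$$
The same holds with $\fu$ and $\fu'$ interchanged. The product of the two inequalities is the assertion.
\end{proof}

\begin{sect}\label{malcev}
We regard a real nilpotent Lie algebra as a group by the Campbell--Hausdorff formula. Suppose that it has dimension at most $D$. For a discrete subgroup $\Gamma$ let $\langle\Gamma\rangle$ denote its additive span. There is a positive integer $q$, depending only on $D$, such that
$$q\langle\Gamma\rangle\subset\Gamma\subset\langle\Gamma\rangle.\eqno{(4)}$$
Indeed, $\Gamma$ is generated by $D$ elements. So it suffices to treat the subgroup generated by the free generators of the free nilpotent Lie algebra of rank and class $D$. There (4) holds because the Mal'cev coordinates and the linear coordinates are related by mutually inverse rational polynomial maps that fix $0$.

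The index of a subgroup of finite index in $\Gamma$ is the product of the indices of the images in the one-dimensional quotients of a rational central flag. The same is true for additive lattices. By (4), the index of one lattice subgroup in another is therefore comparable to the index of their additive spans, with constants depending only on $D$. This remains true after intersecting all four groups with a rational subalgebra.
\end{sect}

\begin{sect}\label{BGTsect}
A {\sl nilprogression} of rank $r$ and step $s$ is given by elements $u_1,\dots,u_r$ that generate a nilpotent group of class at most $s$, together with numbers $N_1,\dots,N_r$. It is the set of values of the words in which the letters $u_i^{\pm1}$ occur at most $N_i$ times, for each $i$.

We use the following theorem of Breuillard, Green and Tao \cite[Th. 2.10]{BGT}. Let $S\ni1$ be a finite symmetric subset of a group such that $S^2$ is covered by $K$ left translates of $S$. Then $S^4$ contains a {\sl coset nilprogression} $P$, that is, the preimage of a nilprogression modulo a finite subgroup contained in $P$, whose rank, step and ratio $|S|/|P|$ are bounded in terms of $K$.

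The comparison of nilprogressions with boxes in a Lie algebra, which we use below, follows an idea of Breuillard and Green \cite{BG}; see also \cite{TT}.
\end{sect}

\begin{proof}[Proof of Theorem \ref{pair}]
In this proof the constants depend only on $K$. By (b), a subgroup all of whose elements have norm at most $4$ is trivial. So the set $P\subset S^4$ of Sect. \ref{BGTsect} is a nilprogression, with $r,s\ll1$ and $|P|\gg|S|$. We may assume that $P\neq\{1\}$ and that the $N_i$ are positive integers. Then $\|u_i\|\le4$, and $\|u_i\|\le K/N_i$ by (b).

Let $\ff$ be the free real nilpotent Lie algebra of class $s$ on $X_1,\dots,X_r$, and let $D=\dim\ff$. Give $\ff$ the Euclidean norm in which the basic Lie commutators are orthonormal. The elements $x_i=X_i/N_i$ generate a free nilpotent group $\Gamma\subset\ff$. Let $\theta:\Gamma\to G$ be the homomorphism with $\theta(x_i)=u_i$, and let $\Gamma_0$ be its kernel.

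Put $\LL=\langle\Gamma\rangle$ and $\LL_0=\langle\Gamma_0\rangle$. These are lattices of full rank. For $x\in\Gamma$ the unipotent operator $\mathrm{Ad}\,x$ preserves $\LL_0$, and $\mathrm{ad}\,x=\log\mathrm{Ad}\,x$. Therefore
$$s!\,[\LL,\LL_0]\subset\LL_0.\eqno{(5)}$$

{\sl Step 1. If $x\in\Gamma$ and $|x|\le1$, then $\|\theta(x)\|\ll|x|$.}
Let $z_1,\dots,z_D$ be the basic group commutators in the $x_i$, ordered by weight. Let $M_j$ be the product of the $N_i$ over the entries of $z_j$, counted with multiplicity. By (a) and induction on the weight, $\|\theta(z_j)\|\le4$ and $\|\theta(z_j)\|\ll1/M_j$.

Every term in the Campbell--Hausdorff expansion of $z_j$ contains each $x_i$ at least as often as $z_j$ does. So $M_jz_j$ is the $j$th basic Lie commutator in the $X_i$ plus terms of higher weight with bounded coefficients.

Write $x=z_1^{n_1}\cdots z_D^{n_D}$ and $t_j=n_j/M_j$. The $j$th linear coordinate of $x$ is $t_j$ plus a polynomial in $t_1,\dots,t_{j-1}$, which has bounded degree, bounded coefficients and no constant term. Hence $|t_j|\ll|x|$, and
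$$\|\theta(x)\|\le\sum_j|n_j|\,\|\theta(z_j)\|\ll|x|.$$

{\sl Step 2. Removing the short vectors of $\LL_0$.}
Let $R$ be a large constant and $\delta_0$ a small one. Let $\fa(\delta)$ be the linear span of the vectors of $\LL_0$ of length at most $\delta$. There is $\delta\in[\delta_0R^{-D-1},\delta_0]$ with $\fa(\delta)=\fa(R\delta)$. Call this rational subspace $\fa$.

If $y\in\LL_0$ and $|y|\le\delta$, then $s!\,[x_i,y]$ lies in $\LL_0$ by (5) and has length at most $R\delta$. So $\fa$ is an ideal. Each point of $\fa$ is within $D\delta$ of $\LL_0\cap\fa$. Hence the nonzero vectors in the image of $\LL_0$ in $\ff/\fa$ have length at least $(R-D)\delta\ge\delta$.

We claim that $\Gamma\cap\fa\subset\Gamma_0$. By (4), $\fa$ has a basis of vectors of $\Gamma_0$ of length at most $q\delta$. Their $j$-fold group commutators lie in $\Gamma_0$, have length $\ll\delta$, and span the $j$th quotient of the lower central series of $\fa$. Rounding coefficients in these quotients one after another, we write any $x\in\fa$ as a product $x'x''$, where $x'\in\Gamma_0$ and $|x''|\ll\delta$. If $x\in\Gamma$, then $x''\in\Gamma$, and Step 1 gives $\|\theta(x)\|=\|\theta(x'')\|\ll\delta$. The implied constant does not depend on $\delta_0$. So for small $\delta_0$ all elements of the subgroup $\theta(\Gamma\cap\fa)$ have norm at most $4$, and this subgroup is trivial.

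Put $\fn=\ff/\fa$, and from now on let $\Gamma,\Gamma_0,\LL,\LL_0$ denote the images in $\fn$. By the claim, $\theta$ is still defined on $\Gamma$ and has kernel $\Gamma_0$.

{\sl Step 3. Counting.}
Each element of $P$ is the image under $\theta$ of a word in which $x_i^{\pm1}$ occurs at most $N_i$ times. Such a word is at distance at most $r$ from $0$ in the left invariant Riemannian metric of $\ff$, so its Euclidean length is $\ll1$. The images of the $z_j$ lie in $\LL$, span $\fn$ and have length $\ll1$. So $\LL$ has a fundamental domain of diameter $\ll1$, and
$$|P|\ll\cov(\LL)^{-1}.$$

By (5) and Step 2, Lemma \ref{lattice} applies with all its parameters bounded in terms of $K$. Let $\fu,\fu'$ be the subalgebras that it provides, and put
$$G'=\theta(\Gamma\cap\fu),\qquad G''=\theta(\Gamma\cap\fu').$$
These subgroups commute. By Sect. \ref{malcev},
$$|G'|=[\Gamma\cap\fu:\Gamma_0\cap\fu]\asymp[\LL\cap\fu:\LL_0\cap\fu],$$
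and similarly for $G''$. Therefore
$$|G'|\,|G''|\gg\cov(\LL)^{-2}\gg|P|^2\gg|S|^2 .$$
This completes the proof.
\end{proof}

\end{document}
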